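# A SHORT PROOF OF THE ASYMPTOTIC NORMALITY OF PLUG-IN LEVEL SET ESTIMATES

Claude

*Autonomous unpublished manuscript*

Mason and Polonik (2009) used Poissonization to prove a central limit theorem for the $G$-measure of the symmetric difference between a density level set and its kernel estimate. We give a short proof that keeps the sample size fixed and treats all dimensions at once. It rests on an elementary covariance inequality for the parts of a sample that fall in two disjoint sets. The argument needs fewer assumptions, and it includes a proof that the limiting variance is positive.

*Key words and phrases.* Central limit theorem, kernel density estimator, level set, maximal correlation, Stein's method.

## 1. Introduction

Let $X_1,X_2,\ldots$ be i.i.d. in $\mathbb R^d$, $d\ge1$, with law $F$ and density $f$. For a kernel $K$ and a smoothing parameter $h_n>0$, put

$$f_n(x)=\frac1{nh_n}\sum_{i=1}^nK\Big(\frac{x-X_i}{h_n^{1/d}}\Big).$$

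The level set $C(c)=\{f\ge c\}$ is estimated by $\mathbb C_n(c)=\{f_n\ge c\}$. Given a measure $G$ with Lebesgue density $g$, the error of this estimate is

$$d_G(\mathbb C_n(c),C(c))=\int\Lambda_n(x)g(x)\,dx,\qquad \Lambda_n(x)=|I\{f_n(x)\ge c\}-I\{f(x)\ge c\}|.$$

The choices $g=1$ and $g=|f-c|$ give the volume of the symmetric difference and the excess risk.

Mason and Polonik (2009), cited below as MP, showed that this error is asymptotically normal. The obstacle is that $f_n(x)$ and $f_n(x')$ are dependent however far apart $x$ and $x'$ are. MP remove the dependence by making the sample size Poisson, and then have to return to the original sample, both for the limit law and for the centering.

We bound the dependence instead. Statistics determined by the observations in two small disjoint sets $A$ and $A'$ have correlation $O(\sqrt{F(A)F(A')})$, whatever their form. This takes a few lines to prove, and it is enough to show that the characteristic function of the error asymptotically solves the Gaussian differential equation. Apart from textbook facts, the only probabilistic results we quote are Rosenthal's inequality and Lindeberg's theorem for independent summands.

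Section 2 contains the theorem, some heuristics, the assumptions and the proof. It closes with a comparison between our variance formula and the one printed in MP.

### 1.1. Related work and literature

Cadre (2006) found the first-order limit of $d_G(\mathbb C_n(c),C(c))$. Rigollet and Vert (2009) obtained optimal rates for plug-in estimators, and Qiao (2020) expanded the expected error in order to select a bandwidth.

The only proof of the central limit theorem known to us is that of MP. It uses:

- the uniform almost sure bound of Einmahl and Mason (2005) and two shrinking truncations;
- an exponential inequality for Poisson sums;
- a partition of a band around the contour, and Shergin's (1990) limit theorem for $m$-dependent fields;
- the de-Poissonization lemma of Beirlant and Mason (1995);
- a moment comparison of Giné, Mason and Zaitsev (2003).

None of these is needed here. Poissonization is also the method in related work, from Biau et al. (2009) on support estimation to Owusu (2026) on integrated kernel statistics. For other geometric functionals, fixed-sample normal approximations were developed by Chatterjee (2008), Goldstein and Penrose (2010) and Lachièze-Rey, Schulte and Yukich (2019). We do not use their results.

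Our ingredients have known origins. Up to its constant, Lemma 2.1 is a special case of the tensorization of maximal correlation [Csáki and Fischer (1963), Witsenhausen (1975); see also Peyre (2010)]. The characteristic function argument goes back to Stein (1972) and Tikhomirov (1980), and we arrange it as Bolthausen (1982) did for mixing fields. The normal coordinates and the Gaussian covariance calculation in Step 3 follow MP. Hermite expansions of a limiting variance are familiar from Breuer and Major (1983). The contribution of this note is to combine these ideas into a direct proof, with all the lemmas proved below.

## 2. Main result

The assumptions, including the exponent $p\ge0$, are stated in Section 2.2. In the notation of MP, $p=1/\gamma_g$.

**THEOREM 1.** *Assume* (D), (B), (K), (G) *and* (H), *and let* $a_{n,G}=(n/h_n)^{1/4}(nh_n)^{p/2}$. *Then*

$$a_{n,G}\{d_G(\mathbb C_n(c),C(c))-Ed_G(\mathbb C_n(c),C(c))\}\xrightarrow{d}\sigma_GZ,$$

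*where $Z$ is standard normal, $\sigma_G^2$ is given by* (2.4), *and* $0<\sigma_G^2<\infty$.

**REMARK 1.** The hypotheses of Theorem 1 in MP imply ours. We do not require the components of the contour to be spheres, the second derivatives of $f$ to be bounded, or the kernel to be centered. The condition $nh_n/\log n\to\infty$ is weakened to $nh_n\to\infty$.

**REMARK 2.** Formula (2.4) combines the three variance formulas of MP. Section 2.4 gives the correspondence, including some small corrections to the printed expressions.

### 2.1. Heuristics

Throughout, write

$$h=h_n,\qquad b=h^{1/d},\qquad \varepsilon=(nh)^{-1/2},\qquad \delta=(h/\varepsilon)^{1/2}.$$

Thus $b$ is the width of the kernel window, $\varepsilon$ is the size of the fluctuations of $f_n$, and $a_{n,G}=(h\varepsilon)^{-1/2}\varepsilon^{-p}$.

Take $g=1$. Errors occur mainly in a band of volume about $\varepsilon$. Pairs of points with overlapping windows should therefore contribute about $h\varepsilon$ to the variance. All other pairs have correlation $O(h)$, so they contribute only $O(h\varepsilon^2)$. After normalization, a single window contributes $O(\delta)$ to the error. One thus expects a normal limit when $\varepsilon\to0$ and $\delta\to0$.

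### 2.2. Assumptions and notation

Let $B$ be the closed unit ball, $\lambda$ Lebesgue measure, $f'$ the gradient of $f$, and $\beta=\{x:f(x)=c\}$.

**(D)** $f\in C^2(\mathbb R^d)$, $f'$ is bounded, and $0<c<\sup f$.

**(B)** $f'(y)\ne0$ for every $y\in\beta$.

**(K)** $K$ is a bounded probability density that vanishes outside $\frac12B$.

**(G)** $g$ is bounded and continuous. There are $0\le p<\infty$ and a bounded function $g_0$ on $\beta\times S^{d-1}$, not identically zero, such that

$$\sup_{y\in\beta,\ |z|=1}|a^{-p}g(y+az)-g_0(y,z)|\to0\qquad\text{as }a\searrow0.$$

**(H)** $nh_n\to\infty$ and $\sqrt{nh_n^{1+2/d}}\to\gamma\in[0,\infty)$, with $\gamma=0$ if $d=1$.

Assumption (G) of MP gives ours on setting $g_0(y(\theta),z)=c_jg^{(1)}(\theta,z)$ on the $j$th component of $\beta$. For $d=1$, set $g_0(z_j,\pm1)=c_jg^{(1)}(z_j)$.

We write $\lesssim$ for an inequality that holds for all large $n$, up to a factor independent of $n$ and of the other variables displayed. For a random variable, $\|U\|_q=(E|U|^q)^{1/q}$, while $\|K\|_2^2=\int K^2$.

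*Implications of* (H). We have $\varepsilon\to0$ and $b/\varepsilon\to\gamma$. Hence $b\to0$ and $\delta^2=b^{d-1}(b/\varepsilon)\to0$.

*Implications of* (D) *and* (B). Being Lipschitz and integrable, $f$ is bounded and tends to zero at infinity. So $\beta$ is a nonempty compact $C^2$ hypersurface, with $C^1$ unit normal $u(y)=f'(y)/|f'(y)|$. Let $\mathcal H$ be its surface measure. When $d=1$, the set $\beta$ is finite and $\mathcal H$ is counting measure.

The map $(y,r)\mapsto y+ru(y)$ has Jacobian $1$ at $r=0$. By the inverse function theorem and compactness, for small $r_0>0$ it is a $C^1$ diffeomorphism from $\beta\times[-r_0,r_0]$ onto a compact neighborhood $D$ of $\beta$. In these coordinates $dx=J(y,r)\,dr\,d\mathcal H(y)$, with $J$ continuous and $J(y,0)=1$. Using (B) and (G), fix $r_0$ so small that

$$F(D)<\tfrac12,\qquad |r|\lesssim|f(y+ru(y))-c|,\qquad g(y+ru(y))\lesssim|r|^p\tag{2.1}$$

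for $y\in\beta$ and $|r|\le r_0$. Outside $D$, the function $|f-c|$ is bounded away from zero. The tube $D$ does not depend on $n$.

*Implications of* (G). As a uniform limit of continuous functions, $g_0$ is continuous. For $s\neq0$, put

$$w(y,s)=|s|^pg_0(y,\operatorname{sgn}(s)u(y)).$$

If $y\in\beta$ and $v_n\to v$ with $u(y)\cdot v\ne0$, then

$$\varepsilon^{-p}g(y+\varepsilon v_n)\to|v|^pg_0(y,v/|v|)=w(y,u(y)\cdot v).\tag{2.2}$$

The convergence is immediate from (G). For the equality, write $y+\varepsilon v_n=y_n+\varepsilon s_nu(y_n)$ in tube coordinates, so that $y_n\to y$ and $\varepsilon s_n\to0$. Expanding $f$ about $y$ and about $y_n$ gives

$$f'(y)\cdot v+o(1)=s_n(|f'(y)|+o(1)).$$

Hence $s_n\to u(y)\cdot v$, and applying (G) at $y_n$ identifies the limit as $w(y,u(y)\cdot v)$.

By continuity, $g_0(y,z)>0$ for some $(y,z)$ with $u(y)\cdot z\ne0$. Together with (2.2) and continuity again, this shows that

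$$w(y,\cdot)>0\text{ on }(0,\infty)\text{ or on }(-\infty,0),\text{ for all $y$ in a set of positive $\mathcal H$-measure.}\tag{2.3}$$

*The limiting variance.* Define

$$\mu=\int zK(z)\,dz,\qquad \rho(t)=\frac{\int K(z)K(z+t)\,dz}{\|K\|_2^2},\qquad m(y)=\frac{|f'(y)|}{\sqrt c\,\|K\|_2},$$

$$\zeta_y(s,z)=w(y,s)\,\big|I\{z\ge-m(y)(s-\gamma u(y)\cdot\mu)\}-I\{s\ge0\}\big|,\qquad s,z\in\mathbb R,\ s\neq 0.$$

Let $(Z_0,Z_t)$ be a standard bivariate normal pair with correlation $\rho(t)$. Then

$$\sigma_G^2=\int_\beta\int_{\mathbb R}\int_B\operatorname{cov}\big(\zeta_y(s,Z_0),\,\zeta_y(s+\gamma u(y)\cdot t,Z_t)\big)\,dt\,ds\,d\mathcal H(y).\tag{2.4}$$

### 2.3. Proof of Theorem 1

**Step 1. Two covariance bounds.** Call $U=\psi(X_1,\ldots,X_n)$ *local to* a Borel set $A$ if $\psi$ is unchanged whenever one of its arguments is moved from one point of $A^c$ to another. For example, $f_n(x)$ is local to $x+\frac b2B$.

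**LEMMA 2.1.** *Let $A$ and $A'$ be disjoint, with $F(A),F(A')\le\frac12$. If $U$ and $U'$ are bounded complex random variables, local to $A$ and $A'$ respectively, then*

$$|EUU'-EU\,EU'|\le4\sqrt{F(A)F(A')}\,\|U\|_2\|U'\|_2.$$

PROOF. Let $U_i=E(U\mid X_1,\ldots,X_i)-E(U\mid X_1,\ldots,X_{i-1})$, and define $U_i'$ in the same way. Fix $X_1,\ldots,X_{i-1}$ and let $E_i$ denote integration over $X_i$.

As a function of $X_i$, the variable $U_i$ has mean zero and takes a constant value $\alpha$ outside $A$. Therefore

$$\tfrac12|\alpha|\le|\alpha|F(A^c)=|E_iU_iI_A(X_i)|\le\sqrt{F(A)\,E_i|U_i|^2}.$$

The corresponding bound holds for the value $\alpha'$ of $U_i'$ outside $A'$. Since the sets are disjoint, $(U_i-\alpha)(U_i'-\alpha')=0$, and so $E_iU_iU_i'=-\alpha\alpha'$. By the Cauchy–Schwarz inequality,

$$|EU_iU_i'|\le4\sqrt{F(A)F(A')}\,\|U_i\|_2\|U_i'\|_2.$$

Orthogonality of martingale differences gives $EUU'-EU\,EU'=\sum_iEU_iU_i'$ and $\sum_i\|U_i\|_2^2\le\|U\|_2^2$, and likewise for $U'$. Sum over $i$ and apply Cauchy–Schwarz once more. $\square$

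**LEMMA 2.2.** *Let $U(x)$, $x\in\mathbb R^d$, be a bounded, jointly measurable real random field such that $\int|U(x)|\,dx$ is a bounded random variable. If each $U(x)$ is local to $x+2bB$, then*

$$\operatorname{Var}\Big(\int U(x)\,dx\Big)\lesssim h\int EU(x)^2\,dx.$$

PROOF. The variance equals $\iint\operatorname{cov}(U(x),U(x'))\,dx\,dx'$. For $|x-x'|\le4b$, bound the covariance by $\frac12(EU(x)^2+EU(x')^2)$. These pairs contribute at most $\lambda(4bB)\int EU(x)^2dx$.

For large $n$ we have $\sup_xF(x+2bB)\le\frac12$. By Lemma 2.1, the remaining pairs contribute at most

$$4\Big(\int\sqrt{F(x+2bB)}\,\|U(x)\|_2\,dx\Big)^2\le4\lambda(2bB)\int EU(x)^2\,dx,$$

where we used $\int F(x+2bB)\,dx=\lambda(2bB)$. Finally, $b^d=h$. $\square$

**Step 2. Reduction to the tube.** Set

$$\eta(x)=\varepsilon^{-p}g(x)\Lambda_n(x),\qquad T(x)=\frac{f_n(x)-Ef_n(x)}{\varepsilon}.$$

**FACT 1** [Rosenthal (1970)]. For each $q\ge2$ there is a constant $A_q$ such that any independent centered random variables $\xi_1,\ldots,\xi_n$ satisfy

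$$E\Big|\sum_i\xi_i\Big|^q\le A_q\Big\{\Big(\sum_iE\xi_i^2\Big)^{q/2}+\sum_iE|\xi_i|^q\Big\}.$$

**LEMMA 2.3.** *For $y\in\beta$ and $|s|\le r_0/\varepsilon$,*

$$\|\eta(y+\varepsilon su(y))\|_4\lesssim(1+|s|)^{-2}.\tag{2.5}$$

*Moreover,* $\int_{D^c}E\eta(x)^2\,dx\lesssim\varepsilon^2$.

PROOF. The variable $T(x)$ is the centered sum of the $n$ variables $\varepsilon K((x-X_i)/b)$. For fixed $q\ge2$, their $q$th moments add up to at most $(\sup K)^{q-1}\varepsilon^{q-2}Ef_n(x)$. Since $Ef_n\le\sup f$, Fact 1 gives

$$E|T(x)|^q\lesssim Ef_n(x)\lesssim1.\tag{2.6}$$

As $f$ is Lipschitz, $|Ef_n(x)-f(x)|\lesssim b\lesssim\varepsilon$. If $\Lambda_n(x)=1$, then $c$ lies between $f(x)$ and $f_n(x)$, so

$$|f(x)-c|\lesssim\varepsilon(1+|T(x)|).\tag{2.7}$$

For $x=y+\varepsilon su(y)\in D$, (2.1) and (2.7) show that $\Lambda_n(x)=1$ forces $1+|s|\lesssim1+|T(x)|$. Hence

$$\eta(x)\lesssim(1+|s|)^p\Lambda_n(x)\lesssim(1+|s|)^{-2}(1+|T(x)|)^{p+2},$$

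and (2.5) follows from (2.6).

For $x\notin D$, (2.7) shows that $\Lambda_n(x)=1$ forces $1\lesssim\varepsilon|T(x)|$. Hence $\eta(x)\lesssim\varepsilon|T(x)|^{p+1}$, and (2.6) gives $E\eta(x)^2\lesssim\varepsilon^2Ef_n(x)$. It remains to note that $\int Ef_n=1$. $\square$

Define

$$Y(x)=(h\varepsilon)^{-1/2}\{\eta(x)-E\eta(x)\}I_D(x),\qquad W=\int Y(x)\,dx.$$

The normalized error in Theorem 1 equals $W+R$, where $R=(h\varepsilon)^{-1/2}\int_{D^c}(\eta-E\eta)$. Since $f$ and $f_n$ are densities, $\int\Lambda_n\le2/c$, so Lemma 2.2 applies to $\eta I_{D^c}$. With Lemma 2.3 it yields $ER^2\lesssim\varepsilon$. It therefore suffices to find the limit law of $W$.

We shall also use

$$W_x=\int_{x+bB}Y(x')\,dx',\qquad V=\int Y(x)W_x\,dx.$$

Integrating (2.5) in tube coordinates gives $\int_D\|\eta(x)\|_4\,dx\lesssim\varepsilon$. From this, (2.5) and Minkowski's inequality,

$$\sup_x\|Y(x)\|_4\lesssim\frac\delta h,\qquad\int\|Y(x)\|_4\,dx\lesssim\frac1\delta,\qquad\sup_x\|W_x\|_4\lesssim\delta.\tag{2.8}$$

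**Step 3. $V\to\sigma_G^2$ in $L^2$.** The variable $Y(x)W_x$ is local to $x+2bB$. By Lemma 2.2 and (2.8),

$$\operatorname{Var}V\lesssim h\int\|Y(x)\|_4^2\|W_x\|_4^2\,dx\lesssim\delta^2\to0.$$

To compute the mean, put $x_t=y+\varepsilon su(y)+bt$. The substitutions $x=x_0$ and $x'=x_t$ give

$$EV=\int_\beta\int_{|s|\le r_0/\varepsilon}\int_BI_D(x_t)\operatorname{cov}(\eta(x_0),\eta(x_t))\,J(y,\varepsilon s)\,dt\,ds\,d\mathcal H(y).\tag{2.9}$$

By (2.5), the integrand is $\lesssim(1+|s|)^{-2}$ in absolute value, so we need only its pointwise limit.

Fix $(y,s,t)$ such that $s$ and $s_t=s+\gamma u(y)\cdot t$ are nonzero; this excludes only a null set. Since $(x_t-y)/\varepsilon\to su(y)+\gamma t$ and $Ef_n(x_t)=\int K(z)f(x_t-bz)\,dz$, first-order expansion at $y$ and (2.2) give

$$\frac{f(x_t)-c}\varepsilon\to|f'(y)|s_t,\qquad\frac{Ef_n(x_t)-c}\varepsilon\to|f'(y)|(s_t-\gamma u(y)\cdot\mu),\qquad\frac{g(x_t)}{\varepsilon^p}\to w(y,s_t).$$

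The same limits hold with $t=0$. Next,

$$\operatorname{cov}(T(x_0),T(x_t))=\int K(z)K(z+t)f(x_0-bz)\,dz+O(h)\to c\|K\|_2^2\rho(t),$$

and in the same way both variances tend to $c\|K\|_2^2$. The pair $(T(x_0),T(x_t))$ is a sum of i.i.d. centered vectors bounded by $O(\varepsilon)$. By Lindeberg's theorem, it converges in law to $\sqrt c\,\|K\|_2(Z_0,Z_t)$.

Now $f_n(x)\ge c$ if and only if $T(x)\ge-(Ef_n(x)-c)/\varepsilon$, and $Z_0$ and $Z_t$ have no atoms. It follows that

$$(\eta(x_0),\eta(x_t))\xrightarrow{d}(\zeta_y(s,Z_0),\zeta_y(s_t,Z_t)).$$

For fixed $(y,s,t)$ these variables are bounded uniformly in $n$, so the covariances converge. Also $J(y,\varepsilon s)\to1$, and $x_t\in D$ eventually. Dominated convergence in (2.9) shows that the integral (2.4) converges absolutely and that $EV\to\sigma_G^2$.

**Step 4. Asymptotic normality.** Let $\phi_n(\tau)=Ee^{i\tau W}$, so that $\phi_n'(\tau)=i\int EY(x)e^{i\tau W}dx$. By Taylor's formula,

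$$\big|e^{i\tau W}-e^{i\tau(W-W_x)}-i\tau W_xe^{i\tau W}\big|\le\tau^2W_x^2/2.$$

Multiplying by $Y(x)$, taking expectations and integrating over $x$, we obtain

$$|\phi_n'(\tau)+\tau\sigma_G^2\phi_n(\tau)|\le\int\big|EY(x)e^{i\tau(W-W_x)}\big|\,dx+|\tau|\,E|V-\sigma_G^2|+\frac{\tau^2}2\int E|Y(x)|W_x^2\,dx.$$

In the first term, $Y(x)$ is centered and local to $A=x+\frac b2B$. The variable $W-W_x$ involves only points $x'\in D$ with $|x'-x|>b$, so it is local to $A'=(D+bB)\setminus A$. We have $F(A)\lesssim h$. Since $D$ is compact and $F(D)<\frac12$, we also have $F(A')\le F(D+bB)\le\frac12$ for large $n$. By Lemma 2.1 and (2.8), the first term is

$$\lesssim\sqrt h\int\|Y(x)\|_2\,dx\lesssim\sqrt h/\delta=\sqrt\varepsilon.$$

The second term tends to zero by Step 3. The integral in the third term is at most $\int\|Y(x)\|_2\|W_x\|_4^2\,dx\lesssim\delta$, again by (2.8).

Thus the derivative of $e^{\sigma_G^2\tau^2/2}\phi_n(\tau)$ tends to zero uniformly on bounded intervals. As $\phi_n(0)=1$, we conclude that $\phi_n(\tau)\to e^{-\sigma_G^2\tau^2/2}$ for every $\tau$. This proves the convergence asserted in Theorem 1.

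**Step 5. $\sigma_G^2>0$.** Fix $y\in\beta$, write $u=u(y)$, and let $S(y)$ be the inner double integral in (2.4). Expand

$$\zeta_y(s,\cdot)=\sum_{k\ge0}\alpha_k(s)H_k$$

in the orthonormal Hermite polynomials. These satisfy $EH_j(Z_0)H_k(Z_t)=I\{j=k\}\rho(t)^k$. The normal tail bound gives

$$\sum_k\int\alpha_k(s)^2\,ds=\int E\zeta_y(s,Z)^2\,ds<\infty,$$

which justifies termwise integration. Since $\rho$ vanishes outside $B$,

$$S(y)=\sum_{k\ge1}\int_{\mathbb R^d}\rho(t)^kQ_k(t)\,dt,\qquad Q_k(t)=\int\alpha_k(s)\alpha_k(s+\gamma u\cdot t)\,ds.$$

The functions $\rho$ and $Q_k$ are autocorrelations of square integrable functions, composed with a linear map in the case of $Q_k$. They are therefore continuous and positive definite. So is the compactly supported product $\rho^kQ_k$, and hence its integral is nonnegative. Keeping only the term $k=1$,

$$S(y)\ge\int\rho(t)Q_1(t)\,dt=\frac1{\|K\|_2^2}\int_{\mathbb R}\Big(\int K(z)\alpha_1(s+\gamma u\cdot z)\,dz\Big)^2ds\ge0.$$

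With $\varphi$ the standard normal density,

$$\alpha_1(s)=EZ\zeta_y(s,Z)=-\operatorname{sgn}(s)\,w(y,s)\,\varphi\big(m(y)(s-\gamma u\cdot\mu)\big).$$

For $y$ as in (2.3), $\alpha_1$ has a strict constant sign on one of the two half-lines. Since $K$ is a density supported in $\frac12B$, the integral over $z$ is nonzero for every $s$ in that half-line with $|s|>\gamma/2$. Hence $S(y)>0$ on a set of positive $\mathcal H$-measure, and $\sigma_G^2>0$. The proof of Theorem 1 is complete. $\square$

### 2.4. Remarks on the variance

*Comparison with MP.* Suppose that $\gamma\mu=0$. In the spherical parametrization of MP, $d\mathcal H=\iota(\theta)\,d\theta$, and their threshold $c(s,\theta,\gamma t)$ equals $-m(y)(s+\gamma u(y)\cdot t)$. By (2.2), the weights in (2.4) are

$$|s|^pg_0(y,\operatorname{sgn}(s)u(y))\qquad\text{and}\qquad|v|^pg_0(y,v/|v|),\quad v=su(y)+\gamma t.$$

Splitting $\beta$ into its components turns (2.4) into their formulas (2.57) and (2.61), or (2.62) when $d=1$. Three details of the printed text need care.

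1. The factor $g^{(1)}(\theta,u(\theta))$ in their (2.28) should read $g^{(1)}(\theta,\operatorname{sgn}(s)u(\theta))$. This makes no difference for $g=f$ or $g=|f-c|^p$. For the admissible weight $g=(c-f)_+$, however, the printed expression would vanish identically.
2. In their (2.62), the constants $c_j$ must be absorbed into $g^{(1)}(z_j)$.
3. Their condition (K.ii) says only that the coordinates of $\mu$ sum to zero, but it is used as $\mu=0$ to bound the bias. Theorem 1 covers both readings. When $\gamma\mu\ne0$, the bias enters the variance through the shift $\gamma u(y)\cdot\mu$ in $\zeta_y$.

*The case $p=\gamma=0$.* Here $w(y,s)=g(y)$, and the integral over $s$ can be evaluated. If $Z'$ is a standard normal variable independent of $Z_0$, then

$$\int_{\mathbb R}\operatorname{cov}(I\{Z_0\ge a\},I\{Z_t\ge a\})\,da=E(Z_0-Z')_+-E(Z_0-Z_t)_+=\frac{1-\sqrt{1-\rho(t)}}{\sqrt\pi}.$$

The substitution $a=-m(y)s$ in (2.4) therefore gives

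$$\sigma_G^2=\|K\|_2\sqrt{\frac c\pi}\,\int_\beta\frac{g^2}{|f'|}\,d\mathcal H\int_B\big(1-\sqrt{1-\rho(t)}\big)\,dt.$$

## REFERENCES

BEIRLANT, J. and MASON, D. M. (1995). On the asymptotic normality of $L_p$-norms of empirical functionals. *Math. Methods Statist.* **4** 1–19.

BIAU, G., CADRE, B., MASON, D. M. and PELLETIER, B. (2009). Asymptotic normality in density support estimation. *Electron. J. Probab.* **14** 2617–2635.

BOLTHAUSEN, E. (1982). On the central limit theorem for stationary mixing random fields. *Ann. Probab.* **10** 1047–1050.

BREUER, P. and MAJOR, P. (1983). Central limit theorems for non-linear functionals of Gaussian fields. *J. Multivariate Anal.* **13** 425–441.

CADRE, B. (2006). Kernel estimation of density level sets. *J. Multivariate Anal.* **97** 999–1023.

CHATTERJEE, S. (2008). A new method of normal approximation. *Ann. Probab.* **36** 1584–1610.

CSÁKI, P. and FISCHER, J. (1963). On the general notion of maximal correlation. *Magyar Tud. Akad. Mat. Kutató Int. Közl.* **8** 27–51.

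EINMAHL, U. and MASON, D. M. (2005). Uniform in bandwidth consistency of kernel-type function estimators. *Ann. Statist.* **33** 1380–1403.

GINÉ, E., MASON, D. M. and ZAITSEV, A. Y. (2003). The $L_1$-norm density estimator process. *Ann. Probab.* **31** 719–768.

GOLDSTEIN, L. and PENROSE, M. D. (2010). Normal approximation for coverage models over binomial point processes. *Ann. Appl. Probab.* **20** 696–721.

LACHIÈZE-REY, R., SCHULTE, M. and YUKICH, J. E. (2019). Normal approximation for stabilizing functionals. *Ann. Appl. Probab.* **29** 931–993.

MASON, D. M. and POLONIK, W. (2009). Asymptotic normality of plug-in level set estimates. *Ann. Appl. Probab.* **19** 1108–1142. arXiv:0908.1045.

OWUSU, J. (2026). Asymptotic theory of integrated pairwise-difference functionals of kernel estimators, with applications to treatment effect heterogeneity. arXiv:2611.10383.

PEYRE, R. (2010). Tensorizing maximal correlations. Preprint.

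QIAO, W. (2020). Asymptotics and optimal bandwidth for nonparametric estimation of density level sets. *Electron. J. Stat.* **14** 302–344.

RIGOLLET, P. and VERT, R. (2009). Optimal rates for plug-in estimators of density level sets. *Bernoulli* **15** 1154–1178.

ROSENTHAL, H. P. (1970). On the subspaces of $L^p$ ($p>2$) spanned by sequences of independent random variables. *Israel J. Math.* **8** 273–303.

SHERGIN, V. V. (1990). The central limit theorem for finitely-dependent random variables. In *Probability Theory and Mathematical Statistics, Vol. II (Vilnius, 1989)* 424–431. Mokslas, Vilnius.

STEIN, C. (1972). A bound for the error in the normal approximation to the distribution of a sum of dependent random variables. In *Proc. Sixth Berkeley Symp. Math. Statist. Probab.* **2** 583–602. Univ. California Press, Berkeley.

TIKHOMIROV, A. N. (1980). On the convergence rate in the central limit theorem for weakly dependent random variables. *Theory Probab. Appl.* **25** 790–809.

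WITSENHAUSEN, H. S. (1975). On sequences of pairs of dependent random variables. *SIAM J. Appl. Math.* **28** 100–113.
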